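\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\rmap}{\mathbb R\mathrm{map}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\dend}{\mathsf{Tree}}
\newcommand{\cut}{\mathsf{Cut}}
\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\ran}{\mathrm{Ran}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}
\newcommand{\uli}{\underline}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Truncated operads and homotopy fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

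\begin{abstract}
A theorem of Weiss identifies the derived maps between two $k$-truncated operads with the derived maps between their associated categories over finite sets, provided that the spaces of nullary and unary operations are contractible. We remove this hypothesis. For arbitrary operads and every $k\le\infty$, the space of operad maps is a space of homotopy fixed points for an action of a filtered monoid on spaces of functors. For $k=\infty$, and for the tower of truncations up to a finite $k$, we determine exactly the source operads for which the action can be ignored. We also prove that the comparison is an equivalence for the little $m$-disks operad without its nullary operation, $m\ge2$, and the usual targets.
\end{abstract}
\maketitle

\section{Introduction}

A symmetric operad $P$ in spaces, with one color, determines a category $\sC_P$ over the category $\fin$ of finite sets. The objects are the operations of $P$, and a morphism from $p$ to $q$ is a way of obtaining $p$ by substituting operations into the inputs of $q$. For the little $m$-disks operad this is the configuration category of $\mathbb R^m$. Boavida de Brito and Weiss \cite[\S7]{BW} proved that the comparison map
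\[ \rmap(P,Q)\lra\rmap_{N\fin}(N\sC_P,N\sC_Q) \]
is a weak equivalence if $P(\uli0)$, $P(\uli1)$, $Q(\uli0)$ and $Q(\uli1)$ are contractible. Weiss \cite{W} extended this to $k$-truncated operads. The hypothesis excludes the framed little disks operads and every operad without nullary operations.

Here we treat arbitrary operads. What $\sC_P$ forgets turns out to be governed by a monoid $U$, the derived enveloping monoid of the one-point $P$-algebra. In the untruncated case, for any $P$ and any $Q$ with $Q(\uli1)\simeq*$, our result reads
\[ \rmap(P,Q)\;\simeq\;\rmap_{N\fin}(N\sC_P,N\sC_Q)^{hU}. \]
For a general target, which may also be colored, one selects certain path components on the right. For truncated operads, $U$ is filtered and acts on the tower of truncated mapping spaces. This is theorem~\ref{thm-main}, and it contains the theorem of \cite{W}. We deduce that an untruncated $P$ can do without the fixed points, for all targets, if and only if $U$ is contractible. This can happen when neither $P(\uli0)$ nor $P(\uli1)$ is contractible. Theorem~\ref{thm-tight} contains this criterion and a truncated counterpart. Theorem~\ref{thm-disks} deals with little disks without a unit.

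\smallskip
Apart from \cite{BW,W}, the closest precedent that I know is Lurie's decomposition of a unital operad with invertible unary operations into a family of reduced operads \cite[\S2.3.4]{HA}; see also \cite[prop.~2.2]{HKK}. For such operads it yields fixed point formulas for the group $P(\uli1)$. Truncations of unital colored operads are studied in \cite{DL,KK}. Full faithfulness without hypotheses is known if one retains more structure, such as the monoidal product of the PROP \cite{HK} or the restriction maps to subforests \cite{Bar,CHH}. The idea of restoring the fibers of morphisms by a d\'ecalage construction occurs for operadic categories in \cite{GKW}. Our proof shares with \cite{BW,W} the use of root-preserving maps of trees, but it does not use their theorems. It reduces everything to the operad generated by a single tree.

\section{Trees, forests and categories over finite sets}\label{sec-review}

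Throughout, $1\le k\le\infty$ and $P$ is a $k$-truncated operad in simplicial sets in the sense of \cite[\S3]{W}; for $k=\infty$ this means an ordinary operad. We use the language of $\infty$-categories \cite{HTT}. Limits, colimits, fibers and pullbacks are the homotopy invariant ones, and \emph{contractible} means weakly contractible. Mapping spaces of presheaves, written $\rmap$, refer to the levelwise weak equivalences. A Segal space is regarded as an $\infty$-category through its completion \cite{Rezk}.

\smallskip
A \emph{tree} $T$ is a finite poset of \emph{edges} with a least element, the \emph{root} $r$, in which the edges below any given edge form a chain. Some of the maximal edges are designated as \emph{leaves}, and the others are \emph{stumps}. Let $n(e)$ be the number of edges directly above $e$. A non-leaf edge together with the edges directly above it is a \emph{vertex}. Incomparable edges are called \emph{independent}. We write $T_{\ge e}$ for the subtree with root $e$, $\eta$ for the tree consisting of one leaf, and $C_n$ for the tree with one vertex and $n$ leaves. If $T\ne\eta$ and $r_1,\dots,r_n$ are the edges directly above $r$, the trees $T_i=T_{\ge r_i}$ are the \emph{branches} of $T$.

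A \emph{cut above $e$} is a set $x$ of pairwise independent edges of $T_{\ge e}$ such that every leaf of $T_{\ge e}$ is $\ge$ some element of $x$. These are the operations with output $e$ in the colored operad generated by $T$. Call $e$ \emph{closed} if the empty set is a cut above $e$, and \emph{open} otherwise. A morphism $f\colon S\to T$ is a map of edge sets which takes each cut above $e$ bijectively to a cut above $f(e)$, for all $e$. It is enough to check this on vertices. Morphisms preserve order and independence. Let $\dend_k$ be the category of trees with $n(e)\le k$ for all $e$. From now on all trees belong to $\dend_k$. We identify a tree with the presheaf on $\dend_k$ that it represents, and a forest with the coproduct of its trees.

A presheaf of spaces $Y$ on $\dend_k$ is \emph{Segal} if
\[ Y(T)\lra Y(C_n)\times_{Y(\eta)^n}\textstyle\prod_iY(T_i) \]
is an equivalence for every $T\neq\eta$ with branches $T_1,\dots,T_n$. It is \emph{complete} if in addition its restriction to $\Delta\subset\dend_k$ is a complete Segal space. For $k=\infty$, complete Segal presheaves model colored operads \cite{CM1,CM2}, and we use them as the model for $k$-truncated colored operads. The dendroidal nerve $N_dP$ assigns to $T$ the product, over the vertices of $T$, of the corresponding spaces of operations. It is Segal. It is complete precisely when the homotopy invertible elements of $P(\uli1)$ form a contractible space.

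\smallskip
Let $\fin_{\le k}$ be the category of the finite sets $\uli n=\{1,\dots,n\}$, $0\le n\le k$. A string $S_*=(S_0\leftarrow\cdots\leftarrow S_p)$ in $\fin_{\le k}$ determines a forest $\theta(S_*)$ with edges $\coprod_i S_i$, roots $S_0$ and leaves $S_p$. It also determines the tree
\[ \varphi(S_*)=\theta(\uli1\leftarrow S_0\leftarrow\cdots\leftarrow S_p). \]
Evaluation on these gives functors $\theta^*$ and $\varphi^*$ from presheaves on $\dend_k$ to simplicial spaces over $N\fin_{\le k}$, with left adjoints $\theta_!$ and $\varphi_!$. For $j\le k$ let $\varphi_j^*Y$ be the part of $\varphi^*Y$ over $N\fin_{\le j}$. The functors $\varphi_j^*$ preserve colimits.

Let $\sA_P$ be the simplicially enriched category with the objects of $\fin_{\le k}$ and
\[ \sA_P(R,S)=\coprod_{f\colon R\to S}\ \prod_{i\in S}P(f^{-1}(i)), \]
and let $\sC_P$ be its slice over $\uli1$. Then $\theta^*N_dP=N\sA_P$ and $\varphi^*N_dP=N\sC_P$. The \emph{comparison map} is
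\begin{equation}\label{eqn-comp}
\rmap(N_dP,Y)\lra\rmap_{N\fin_{\le k}}(N\sC_P,\varphi^*Y).
\end{equation}
By \cite[thm.~3.1]{W} it is an equivalence if $Y=N_dQ$ and the spaces $P(\uli0)$, $P(\uli1)$, $Q(\uli0)$, $Q(\uli1)$ are contractible.

\section{The fixed point formula}\label{sec-results}

Let $Y$ be a Segal presheaf on $\dend_k$ and let $1\le j\le k$.

\begin{defn}
Let $Z$ be $N_dP$ or a tree. A map $F\colon\varphi_j^*Z\to\varphi_j^*Y$ over $N\fin_{\le j}$ is \emph{admissible} if, whenever $z\in Z(\varphi(S_*))$ carries an operation homotopic to an identity at some unary vertex, $F(z)$ carries an invertible operation at that vertex. Write
\[ M_j\subset\rmap_{N\fin_{\le j}}(\varphi_j^*N_dP,\varphi_j^*Y) \]
for the union of the path components of admissible maps.
\end{defn}

The comparison map lands in $M_k$. If all unary operations of $Y$ are invertible, for example if $Y=N_dQ$ with $Q(\uli1)\simeq*$, then every map is admissible.

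When the identity is the only operation of $P$, the map~\eqref{eqn-comp} is the degeneracy $Y(\eta)\to Y(C_1)$, and $M_k$ is the space of invertible unary operations. So already this case forces us to restrict to admissible maps and to take $Y$ complete. A target operad whose nerve is not complete enters through its completion.

\smallskip
Substitution into the inputs other than $*$ makes $\uli n\mapsto P(\uli n\sqcup\{*\})$ a contravariant functor on the full subcategory of $\sA_P$ where $n<k$. For $0\le s<k$, and for $s=k=\infty$, put
\[ U_s=\colim_{\uli n\in\sA_P^{\op},\ n\le s}P(\uli n\sqcup\{*\}). \]
Thus $U_0=P(\uli1)$. For $k=\infty$ we write $U=U_\infty$. Let $J=\{1,\dots,k\}$ if $k$ is finite. For $k=\infty$ let $J=\{\infty\}$, with the convention $\infty-\infty=\infty$.

\begin{thm}\label{thm-main}
Let $1\le k\le\infty$ and let $P$ be any $k$-truncated operad. There is an $\infty$-category $\sU$ with objects $j\in J$, in which the space of morphisms from $j$ to $j'$ is $U_{j-j'}$ for $j\ge j'$ and empty otherwise, with the following property. For every complete Segal presheaf $Y$ on $\dend_k$, the spaces $M_j$ form a functor on $\sU$, and the comparison map lifts to an equivalence
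\[ \rmap(N_dP,Y)\xrightarrow{\ \simeq\ }\lim_{j\in\sU}M_j . \]
In particular:
\begin{itemize}
\item[(i)] if $k=\infty$, then $\rmap(N_dP,Y)\simeq(M_\infty)^{hU}$;
\item[(ii)] if $P(\uli0)$ is contractible, then $\rmap(N_dP,Y)\simeq(M_k)^{hP(\uli1)}$ for any $k$.
\end{itemize}
\end{thm}

Informally, composition in $\sU$ is substitution into the input $*$. An operation $u\in P(\uli n\sqcup\{*\})$ turns a functor $F$ into the functor whose value on $p$ is the operation lying over $*$ in the morphism $F(u\circ_*p)\to F(u)$. This uses up $n$ of the available inputs. The theorem of \cite{W} follows from (ii), since there $P(\uli1)$ is contractible and all maps are admissible.

\smallskip
Call $P$ \emph{tight} if $\rmap(N_dP,Y)\to M_k$ is an equivalence for every complete Segal presheaf $Y$ on $\dend_k$.

\begin{thm}\label{thm-tight}
\textup{(a)} For $k=\infty$, the operad $P$ is tight if and only if $U$ is contractible.

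\textup{(b)} For $k<\infty$, the $j$-truncations of $P$ are tight for all $1\le j\le k$ if and only if
\begin{itemize}
\item[$(*)$] $P(\uli1)$ is contractible, and either $P(\uli0)$ is contractible or $P(\uli n)=\emptyset$ for $2\le n\le k$.
\end{itemize}
If $P(\uli0)$ is empty or contractible, or if $P(\uli1)$ is contractible, then tightness of $P$ alone is equivalent to $(*)$.
\end{thm}

For a single finite $k$ and the remaining operads I have no explicit criterion for tightness, although theorem~\ref{thm-main} applies to them.

\begin{expl}
Let $R$ be a commutative simplicial monoid and let $P(S)=R$ for all finite $S$, with composition given by multiplication. The $P$-algebras are the commutative monoids under $R$. The functor $P(-\sqcup\{*\})$ is represented by $\uli1$, so $U\simeq*$. Hence $P$ is tight, although $P(\uli0)=P(\uli1)=R$.
\end{expl}

An operad which is not tight can still behave well for particular targets. Let $E_m$ be the little $m$-disks operad, and write $Q^{\nun}$ for an operad $Q$ with its nullary operations removed.

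\begin{thm}\label{thm-disks}
Let $2\le m<\infty$, and let $Q$ be an untruncated operad with $Q(\uli0)$ and $Q(\uli1)$ contractible. Then the comparison map
\[ \rmap(N_dE_m^{\nun},N_dQ^{\nun})\lra\rmap_{N\fin}(N\sC_{E_m^{\nun}},N\sC_{Q^{\nun}}) \]
is an equivalence.
\end{thm}

Theorem~\ref{thm-main} is proved in sections~\ref{sec-cuts}--\ref{sec-root}, and the other two in sections~\ref{sec-tight} and~\ref{sec-disks}. From here on $X=N_dP$, and $Y$ is a complete Segal presheaf.

\section{Cuts are enough}\label{sec-cuts}

In this section we recover $Y(T)$ from the poset of cuts of $T$, for trees which are not too wide. A functor is called a \emph{localization} if it exhibits its target as the $\infty$-categorical localization at the arrows which it inverts. Functors with a fully faithful adjoint are localizations \cite[5.2.7.12]{HTT}, and so are composites of localizations.

Let $K$ be a small category and $c$ a functor from $K$ to finite sets of cardinality $\le k$. Numbering these sets places $NK$ over $N\fin_{\le k}$. The space
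\[ \Gamma(K,c)=\rmap(\theta_!NK,Y) \]
does not depend on the numbering. A point of it assigns an operation of $Y$ to each arrow $x\to y$ and each element of $c(y)$. Let $K^\triangleright$ be $K$ with a new terminal object, on which $c$ is defined to be a singleton.

\begin{lem}\label{lem-gamma}
\textup{(a)} $\Gamma(K,c'\sqcup c'')\simeq\Gamma(K,c')\times\Gamma(K,c'')$.

\textup{(b)} Let $K$ be a poset and $\pi\colon K'\to K$ a localization. Then $\Gamma(K,c)\to\Gamma(K',c\pi)$ is an equivalence onto the components of those points which assign invertible operations to all arrows that $\pi$ takes to identities.

\textup{(c)} If $K$ is a poset with terminal object $t$ and $|c(t)|=n$, then
\[ \Gamma(K^\triangleright,c)\simeq Y(C_n)\times_{Y(\eta)^n}\Gamma(K,c). \]

\textup{(d)} If $K$ has contractible classifying space, then $\varphi_!NK\simeq\theta_!N(K^\triangleright)$.
\end{lem}

\begin{proof}
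Part (a) holds because $\theta$ takes disjoint unions of strings to disjoint unions of forests.

For (b) and (c) let $A\to NK$ be the pullback of $\theta^*Y$. The Segal condition on $Y$ makes $A$ a Segal space. Its invertible arrows lie over identities, as $K$ is a poset, and its fiber over $x\in K$ is the complete Segal space $(Y|\Delta)^{c(x)}$. So $A$ is complete. Consequently $\Gamma(K',c\pi)$ is the space of lifts of $\pi$ through the functor of $\infty$-categories $A\to K$. Now (b) is the universal property of a localization. Part (c) follows because $K^\triangleright$ is the pushout of $\infty$-categories $K\sqcup_{\{t\}}\{t\}^\triangleright$; see \cite[2.1.2.3]{HTT}.

For (d) it suffices to show that $N(K^\triangleright)$ is the levelwise colimit of the cones $\sigma^\triangleright$ on the simplices $\sigma$ of $NK$. In degree $p$ the cone is $\{*\}\sqcup\coprod_{i\le p}\sigma_i$. The colimit of the first summand is the classifying space of $K$, and the other summands give $\coprod_{i\le p}(NK)_i$.
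\end{proof}

Let $\cut_j(T)$ be the poset of cuts above the root with at most $j$ elements, with an arrow $x\to y$ if every element of $x$ is $\ge$ an element of $y$. That element of $y$ is unique, so $c(x)=x$ defines a functor to finite sets. There is a tautological map $\theta_!N\cut_j(T)\to T$. The cut $\{r\}$ is terminal, and if $r$ is closed then $\emptyset$ is initial. Let
\[ \Gamma_j(T)\subset\Gamma(\cut_j(T),c) \]
consist of the points which assign an invertible operation to each arrow $x\to y$ and each edge in $x\cap y$.

\begin{lem}\label{lem-tree}
The space of admissible maps $\varphi_j^*T\to\varphi_j^*Y$ is equivalent to $\prod_{e\in T}\Gamma_j(T_{\ge e})$.
\end{lem}

\begin{proof}
A morphism $\varphi(S_*)\to T$ is an edge $e$ together with a chain of cuts above $e$, numbered by the sets $S_i$. Hence $\varphi_j^*T=\coprod_eNK_e$, where $K_e$ is the category of numbered cuts in $\cut_j(T_{\ge e})$. By lemma~\ref{lem-gamma}(d), the space of maps from $NK_e$ to $\varphi_j^*Y$ is $\Gamma(K_e^\triangleright,c)$.

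Consider the functor $K_e^\triangleright\to\cut_j(T_{\ge e})$ which forgets numberings and takes the cone point to $\{e\}$. It has a fully faithful left adjoint, so it is a localization. A vertex carries an identity operation exactly when it comes from an arrow $x\to y$ of $K_e^\triangleright$ and an edge common to the cuts underlying $x$ and $y$. Apply lemma~\ref{lem-gamma}(b).
\end{proof}

Note that this equivalence is induced by maps $\varphi_!NK_e\to\theta_!N\cut_j(T_{\ge e})$ over $T_{\ge e}$.

\begin{lem}\label{lem-tuples}
Let $T_1,\dots,T_n$ be trees with roots $r_1,\dots,r_n$, and let $0\le j\le\infty$. Let $K$ be the poset of tuples $(x_1,\dots,x_n)$ of cuts above these roots with $\sum_l|x_l|\le j$.

\textup{(a)} $K$ is contractible if at most $j$ of the roots are open, and empty otherwise.

\textup{(b)} Let $w_i$ be the number of open roots other than $r_i$, and suppose $w_i<j$. Then the projection $K\to\cut_{j-w_i}(T_i)$ is a localization and has a section.
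\end{lem}

\begin{proof}
We begin with (b). Replacing $x_l$ by $\emptyset$ for all closed $r_l$ with $l\ne i$ is right adjoint to the inclusion of its image $K'$. On $K'$, replace $x_l$ by $\{r_l\}$ for all open $r_l$ with $l\ne i$. This does not increase cardinalities, and it is left adjoint to the inclusion of its image $K''$. The projection is the composite $K\to K'\to K''\cong\cut_{j-w_i}(T_i)$. For (a), make these replacements in all coordinates. Then $K''$ is a point or empty, as stated.
\end{proof}

For edges $e\le e'$, a \emph{side edge} of $(e,e')$ is an edge $d\not\le e'$ lying directly above some $a$ with $e\le a<e'$. The \emph{weight} $w(e,e')$ is the number of open side edges. Put $w(e)=w(r,e)$. A cut above $e$ which contains $e'$ consists of $e'$ and a cut above each side edge. Therefore $w(e,e')+1$ is the least cardinality of such a cut. These two descriptions give
\begin{equation}\label{eqn-weight}
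w(e,e'')=w(e,e')+w(e',e''),\qquad w(f(e),f(e'))\le w(e,e')
\end{equation}
for $e\le e'\le e''$ and any morphism $f$.

For $j\ge1$, say that $T$ is \emph{$j$-bounded} if $w(e)+n(e)\le j$ for every non-maximal edge $e$. For a string $S_*$ in $\fin_{\le j}$, the tree $\varphi(S_*)$ is $j$-bounded. Indeed, suppose that the edges directly above $e$ lie in $S_i$. Every open side edge of $(r,e)$ is below a leaf, hence below an element of $S_i$. This gives $w(e)+n(e)\le|S_i|$.

\begin{lem}\label{lem-core}
If $j\le k$ and $T$ is $j$-bounded, the tautological map $Y(T)\to\Gamma_j(T)$ is an equivalence.
\end{lem}

\begin{proof}
We use induction on the number of vertices. The case $T=\eta$ is clear. Otherwise let $T_1,\dots,T_n$ be the branches and $w_i=w(r_i)$. Then $w_i<n\le j$, and $T_i$ is $(j-w_i)$-bounded. With $K$ as in lemma~\ref{lem-tuples} we have $\cut_j(T)=K^\triangleright$. Since $n\le j$, the poset $K$ has the terminal object $(\{r_1\},\dots,\{r_n\})$.

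On $K$ the functor $c$ is the disjoint union of the functors $c_i(x)=x_i$. Let $G_i\subset\Gamma(K,c_i)$ be defined by invertibility at all edges in $x_i\cap y_i$, for all arrows $x\to y$. We get a commutative diagram
\[
\xymatrix@R=16pt{
Y(T)\ar[r]\ar[d]&\Gamma_j(T)\ar[r]\ar[d]&Y(C_n)\ar[d]\\
\prod_iY(T_i)\ar[r]&\prod_iG_i\ar[r]&Y(\eta)^n.
}
\]
The outer rectangle is a pullback by the Segal condition. The right square is a pullback by lemma~\ref{lem-gamma}(a),(c), since the arrows from $K$ to $\{r\}$ impose no invertibility conditions. By lemmas~\ref{lem-tuples}(b) and~\ref{lem-gamma}(b), the map $\Gamma_{j-w_i}(T_i)\to G_i$ is an equivalence. Here the invertibility conditions match because the projection is surjective on arrows. By induction the lower left arrow is an equivalence, and therefore so is the upper left arrow.
\end{proof}

\section{Pruning}\label{sec-trunks}

A tree which is not $j$-bounded will be replaced by a union of trees which are.

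A \emph{trunk} of $T$ is a nonempty downward closed set $H$ of edges with the following property: if $e\in H$ is not maximal in $H$, then all open edges directly above $e$ belong to $H$. We make $H$ into a tree whose leaves are the maximal elements of $H$ that are open in $T$.

For $e\in H$, a subset $x\subset H$ is a cut above $e$ in $H$ if and only if it is one in $T$. To see one direction, note that the largest element of $H$ below a leaf of $T$ is a leaf of $H$. For the other, a leaf $\ell\ge e$ of $H$ lies below a leaf of $T$. So it is comparable with an element of $x$, and it is $\ge$ that element by maximality.

It follows that $H\to T$ is a morphism, and that a morphism to $T$ factors through $H$ as soon as its map on edges does. It also follows that openness and weights are the same in $H$ as in $T$. In particular a trunk contained in a $j$-bounded trunk is $j$-bounded. Each nonempty set $A$ of edges lies in a least trunk $\langle A\rangle$. This consists of the edges $\le$ an element of $A$ and the open side edges of the pairs $(r,a)$, $a\in A$. Its non-maximal edges are those strictly below an element of $A$.

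\begin{lem}\label{lem-trunk}
\textup{(a)} If $h\colon T'\to T$ preserves roots and $T'$ is $j$-bounded, then $\langle h(T')\rangle$ is $j$-bounded.

\textup{(b)} If $H'$ is a $j'$-bounded trunk of $T_{\ge e}$ and $w(e)+j'\le j$, then $H'\cup\langle e\rangle$ is a $j$-bounded trunk of $T$.
\end{lem}

\begin{proof}
In both parts write $H$ for the trunk in question, and $n_H$ for the function $n$ of the tree $H$.

(a) Let $e\in H$ be non-maximal. The edges $a$ of $T'$ with $h(a)\le e$ form a nonempty chain. Let $a$ be the largest, and let $x$ be the set of edges directly above $a$. Any $b$ with $h(b)>e$ is comparable with $a$ and so satisfies $b>a$. Such an edge $b$ exists. Hence $a$ is not maximal, and $h(x)$ is a cut above $h(a)$ with no element $\le e$.

Let $d$ be an open side edge of $(h(a),e)$, or an edge of $H$ directly above $e$. We claim that $d$ is comparable with an element of $h(x)$. If $d$ is open, this follows by considering a leaf above $d$. If $d$ is closed, then $e<d\le h(b)$ for some $b$, and $b$ is $\ge$ an element of $x$. This proves the claim. All edges $<d$ are $\le e$, so that element of $h(x)$ is $\ge d$. The edges $d$ are pairwise independent, and therefore $w(h(a),e)+n_H(e)\le n(a)$. By~\eqref{eqn-weight},
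\[ w(e)+n_H(e)\le w(h(a))+n(a)\le w(a)+n(a)\le j. \]

(b) For the edges of $H'$, weights increase by $w(e)$. The other non-maximal edges of $H$ are the $a<e$, and these satisfy $w(a)+n_H(a)\le w(e)+1\le j$.
\end{proof}

Let $D_j(T)\subset T$ be the union of the presheaves represented by the $j$-bounded trunks of $T$. By lemma~\ref{lem-trunk}, the construction $D_j$ is functorial for root-preserving morphisms, and
\begin{equation}\label{eqn-shift}
D_{j'}(T_{\ge e'})\subset D_j(T_{\ge e})\qquad\text{if $e\le e'$ and $w(e,e')+j'\le j$.}
\end{equation}
Letting $H$ run through the poset of $j$-bounded trunks, we have
\begin{equation}\label{eqn-union}
D_j(T)\simeq\colim_HH,\qquad N\cut_j(T)\simeq\colim_HN\cut_j(H).
\end{equation}
Indeed these colimits are computed levelwise, and each element on the left lies in a least $H$. For a chain of cuts, this follows by applying lemma~\ref{lem-trunk}(a) to the corresponding morphism $\varphi(S_*)\to T$.

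Thus the tautological map $\theta_!N\cut_j(T)\to T$ lands in $D_j(T)$. Every arrow of $\cut_j(T)$ belongs to some $\cut_j(H)$, so lemma~\ref{lem-core} gives
\begin{equation}\label{eqn-DGamma}
\rmap(D_j(T),Y)\simeq\lim_HY(H)\simeq\lim_H\Gamma_j(H)\simeq\Gamma_j(T).
\end{equation}

For a covariant functor $A$ on $\dend_k$ write $X\otimes A=\colim_{T\to X}A(T)$. Define a presheaf over $X$ by
\[ D_jX=X\otimes\Big(T\mapsto\coprod_{e\in T}D_j(T_{\ge e})\Big). \]

\begin{lem}\label{lem-rep}
There is an equivalence $\rmap(D_jX,Y)\simeq M_j$, compatible with the maps from $\rmap(X,Y)$.
\end{lem}

\begin{proof}
Sorting the morphisms $\varphi(S_*)\to T$ by the image of the root gives a factorization of the counit
\[ \varphi_!\varphi_j^*T\lra\coprod_eD_j(T_{\ge e})\lra T, \]
natural in $T$. By lemma~\ref{lem-tree} and~\eqref{eqn-DGamma}, the first arrow identifies the maps from the middle term to $Y$ with the admissible maps $\varphi_j^*T\to\varphi_j^*Y$.

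Pass to the limit over all $T\to X$. This identifies $\rmap(D_jX,Y)$ with the space of maps $\varphi_j^*X\to\varphi_j^*Y$ whose restriction along every $T\to X$ is admissible. These are exactly the admissible maps. Indeed, a point of $X(\varphi(S_*))$ with an identity at some vertex factors, up to homotopy, through the tree obtained by collapsing that vertex.
\end{proof}

\section{Moving the root}\label{sec-root}

The action in theorem~\ref{thm-main} comes from the inclusions~\eqref{eqn-shift}. We shall use two standard facts about a set-valued functor $A$ on $\dend_k$. First, $X\otimes A$ is also the colimit of the contravariant functor $(T,a)\mapsto X(T)$ on the category of elements of $A$. Second, if $A$ is corepresented by $S$, then $X\otimes A\simeq X(S)$.

Let $F$ be a functor from trees and root-preserving morphisms to sets, and let $0\le s\le\infty$. By~\eqref{eqn-weight} the formulas
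\[ F^\sharp(T)=\coprod_{e'\in T}F(T_{\ge e'}),\qquad F^s(T)=\coprod_{e\le e',\ w(e,e')\le s}F(T_{\ge e'}) \]
define functors on $\dend_k$. For the one-point functor $F=1$, the set $1^s(T)$ consists of the pairs $e\le e'$ of weight at most $s$.

\begin{lem}\label{lem-graft}
The projections induce an equivalence
\[ X\otimes F^s\simeq(X\otimes1^s)\times(X\otimes F^\sharp). \]
\end{lem}

\begin{proof}
Let $\mathcal E$ be the category of elements of $F$. Let $\mathcal L$ be the category of trees $L$ with a leaf $\ell$ such that $w(\ell)\le s$, and of morphisms preserving the root and $\ell$. There are evident functors from $\mathcal E$, $\mathcal L$ and $\mathcal L\times\mathcal E$ to the categories of elements of $F^\sharp$, $1^s$ and $F^s$, respectively. The third uses the tree $L\cup_\ell T$ obtained by grafting $T$ onto $\ell$, with $(e,e')=(r,\ell)$.

All three have right adjoints. To describe them, let $T_{[e,e']}$ be obtained from $T_{\ge e}$ by deleting the edges $>e'$ and making $e'$ a leaf. This does not change $w(e,e')$. Every edge of $L$ is $\le\ell$ or independent of $\ell$, and every vertex whose output is below $\ell$ has an input $\le\ell$. Hence a morphism $L\to T$ taking $(r,\ell)$ to $(e,e')$ factors uniquely through $T_{[e,e']}$. The right adjoints are therefore given by $T_{\ge e'}$, by $T_{[e,e']}$, and by the pair of these.

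Restriction along a left adjoint does not change the colimit of a contravariant functor. So the map in the lemma is the colimit over $(\mathcal L\times\mathcal E)^{\op}$ of the isomorphisms $X(L\cup_\ell T)\to X(L)\times X(T)$.
\end{proof}

\begin{lem}\label{lem-U}
Whenever $U_s$ is defined, $X\otimes1^s\simeq U_s$, compatibly with increasing $s$.
\end{lem}

\begin{proof}
For a string $S_*$ in $\fin_{\le s}$, let $\varphi'(S_*)$ be $\varphi(S_*)$ with an extra leaf directly above the root. For a presheaf $Z$ let $B(Z)$ be the realization of the simplicial space
\[ [p]\mapsto\coprod_{S_0\leftarrow\cdots\leftarrow S_p}Z(\varphi'(S_*)). \]
The functor $B$ preserves colimits, and $B(X)$ is the bar construction which computes $U_s$. For a tree $T$, the space $B(T)$ has one summand for each pair $e\le e'$. This summand is the classifying space of a category equivalent to the poset of cuts above $e$ which contain $e'$ and at most $s$ other edges. Applying lemma~\ref{lem-tuples}(a) to the side edges, we see that the natural map $B(T)\to1^s(T)$ is an equivalence. Take the colimit over $T\to X$.
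\end{proof}

Let $\sU(T)$ be the set $T\times J$, ordered by
\[ (e,j)\le(e',j')\iff e\le e'\ \text{ and }\ w(e,e')+j'\le j. \]
By~\eqref{eqn-shift}, the rule $D(e,j)=D_j(T_{\ge e})$ is a contravariant functor from $\sU(T)$ to subpresheaves of $T$. Both the poset and the functor are natural in $T$.

\begin{lem}\label{lem-descent}
For every tree $T$, restriction is an equivalence
\[ Y(T)\lra\lim_{a\in\sU(T)}\rmap(D(a),Y). \]
\end{lem}

\begin{proof}
If $k=\infty$ or $T=\eta$, then $(r,k)$ is the least element and $D(r,k)=T$. Otherwise let $T_1,\dots,T_n$ be the branches and $w_i=w(r_i)$, so that $w_i<n\le k$. By induction we may assume the lemma for the $T_i$.

The poset $\sU(T)$ is the union of the upward closed subsets $\{a\ge(r,k)\}$ and $\coprod_i\sU(T_i)$. Their intersection is $\coprod_i\{a\ge(r_i,k-w_i)\}$. Every chain lies in one of the two subsets, so the limit in question is the pullback of
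\begin{equation}\label{eqn-pull}
\rmap(D_k(T),Y)\lra\prod_i\rmap(D_{k-w_i}(T_i),Y)\longleftarrow\prod_iY(T_i).
\end{equation}

Since $n\le k$, adjoining $r_1,\dots,r_n$ to a $k$-bounded trunk gives a $k$-bounded trunk. Hence those which contain all the $r_i$ are cofinal in~\eqref{eqn-union}. They are obtained by grafting onto $C_n$ a $(k-w_i)$-bounded trunk of each $T_i$. Each of these $n$ posets of trunks has a least element and so is contractible. The Segal condition now gives
\[ \rmap(D_k(T),Y)\simeq Y(C_n)\times_{Y(\eta)^n}\prod_i\rmap(D_{k-w_i}(T_i),Y). \]
Therefore the pullback of~\eqref{eqn-pull} is $Y(C_n)\times_{Y(\eta)^n}\prod_iY(T_i)\simeq Y(T)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
Define a simplicial space $\sU_\bullet$ and a simplicial object $B_\bullet$ in presheaves by
\[ \sU_p=X\otimes\Big(T\mapsto\coprod_{a_0\le\cdots\le a_p}*\Big),\qquad
B_p=X\otimes\Big(T\mapsto\coprod_{a_0\le\cdots\le a_p}D(a_p)\Big), \]
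where the chains are taken in $\sU(T)$. Then $\sU_0=X(\eta)\times J=J$. By lemma~\ref{lem-U}, the part of $\sU_1$ over $(j,j')$ is $U_{j-j'}$ if $j\ge j'$. It is empty otherwise.

Fix the second coordinates $j_0,\dots,j_p$ of a chain and apply lemma~\ref{lem-graft} with $s=j_0-j_1$. This shows that the first arrow and the remainder of the chain give equivalences
\[ \sU_p\simeq\sU_1\times_J\sU_{p-1},\qquad B_p(S)\simeq\sU_1\times_JB_{p-1}(S) \]
for all $p\ge1$ and all trees $S$. So $\sU_\bullet$ is a Segal space, and we let $\sU$ be the associated $\infty$-category. Moreover $B_\bullet(S)\to\sU_\bullet$ is a right fibration, naturally in $S$.

Right fibrations over a Segal space correspond to presheaves on the associated $\infty$-category, and the colimit of the presheaf is the realization of the total space; see \cite{Bo} and \cite[3.3.4.6]{HTT}. We obtain a functor $j\mapsto D_jX$ on $\sU^{\op}$ with colimit $|B_\bullet|$. By lemma~\ref{lem-rep} the spaces $M_j$ form a functor on $\sU$. Lemma~\ref{lem-descent} gives
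\begin{align*}
\lim_{j\in\sU}M_j\simeq\rmap(|B_\bullet|,Y)&\simeq\lim_{T\to X}\ \lim_{a\in\sU(T)}\rmap(D(a),Y)\\
&\simeq\lim_{T\to X}Y(T)\simeq\rmap(X,Y).
\end{align*}
This equivalence is induced by the augmentation $|B_\bullet|\to X$, so it lifts the comparison map. Statement (i) is the case $J=\{\infty\}$.

For (ii), observe that the chains $e_0\le\cdots\le e_p$ of weight zero in $T$ are the morphisms to $T$ from the linear tree $[p]\in\Delta$. Taking these chains with all second coordinates equal to $k$, we get a functor from the one-object category of the monoid $P(\uli1)=U_0$ to $\sU$. It takes the object to $k$. If $P(\uli0)$ is contractible, then $\uli0$ is initial in $\sA_P$, so all the maps $U_0\to U_{k-j}$ are equivalences. These maps are given by composition with the arrow $k\to j$ represented by the identity operation. Hence our functor has a right adjoint, and restriction along it does not change the limit.
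\end{proof}

We record one more consequence of lemma~\ref{lem-graft}. Let $k=\infty$, so that $D_\infty(T)=T$, and let $F(T)$ be the set of root-preserving morphisms $S\to T$. Then we get
\begin{equation}\label{eqn-cover}
(D_\infty X)(S)\simeq U\times X(S).
\end{equation}

\section{When nothing is forgotten}\label{sec-tight}

For a presheaf $Z$ let $\sW(Z)=\colim_{T\to Z}T$, where the trees are regarded as posets and the colimit is formed in $\infty$-categories. Thus $\sW(X)$ is the $\infty$-category generated by the simplicial space $X\otimes N(-)$. That simplicial space is a point in degree $0$, so $\sW(X)$ has one object up to equivalence.

\begin{lem}\label{lem-W}
If $P$ is tight, then $\sW(X)$ is equivalent to the terminal category.
\end{lem}

\begin{proof}
For an $\infty$-category $\mathcal B$, let $Y(T)$ be the space of functors from the poset $T$ to $\mathcal B$. This is a complete Segal presheaf, and $\rmap(Z,Y)$ is the space of functors $\sW(Z)\to\mathcal B$. By tightness and lemma~\ref{lem-rep}, the functor $\sW(D_kX)\to\sW(X)$ is an equivalence. It remains to show that $\sW(D_kX)$ has an initial object.

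Let $T^\circ$ be the poset of those edges of $T$ which lie in a $k$-bounded trunk. Each chain in $T^\circ$ lies in a least such trunk, so $\sW(D_k(T))\simeq T^\circ$ by~\eqref{eqn-union}. Hence
\[ \sW(D_kX)\simeq\colim_{T\to X}\ \coprod_{e\in T}(T_{\ge e})^\circ. \]
The least elements of the summands are preserved by all morphisms of trees. Their colimit is $X(\eta)=*$, so they define an object $o$. The relations $e\le e'$ give a natural transformation from the constant functor at $o$ to the identity, and its value at $o$ is the identity. Therefore $o$ is initial.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-tight}]
For $k=\infty$ we have $\sU(T)=T$, so $\sW(X)=\sU$. Part (a) follows from theorem~\ref{thm-main}(i) and lemma~\ref{lem-W}.

Let $k$ be finite. Under either alternative in $(*)$ we have $U_s\simeq P(\uli1)\simeq*$ for all $s<k$. Then $k$ is initial in $\sU$, and $P$ is tight. Condition $(*)$ passes to truncations. For the converse statements we make three observations.

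\emph{If $P$ is tight and $P(\uli0)=\emptyset$, then $P$ has no operations of arity $\ge2$.} The trees which map to $X$ have no stumps. In such a tree, $w(e,e')>0$ if and only if some edge above $e$ is independent of $e'$. Together with~\eqref{eqn-weight} this shows that morphisms between such trees preserve $\min(1,w(e,e'))$. These numbers define a functor from $\sW(X)$ to the one-object category of the monoid $(\{0,1\},\max)$. An operation of arity $\ge2$ would make this functor nontrivial, contrary to lemma~\ref{lem-W}.

\emph{If $P$ is tight, and either $P(\uli0)\simeq*$ or $P$ has no operations of arity $\ge2$, then $P(\uli1)\simeq*$.} In the first case the trees without leaves are cofinal among the trees over $X$. Indeed, turning leaves into stumps is left adjoint to their inclusion and does not change the value of $X$. In the second case all trees over $X$ are linear. So in both cases $X\otimes N(-)$ can be computed using trees in which all weights vanish. As in the proof of theorem~\ref{thm-main}(ii), it is then the nerve of the monoid $P(\uli1)$. Apply lemma~\ref{lem-W}.

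\emph{If $P(\uli1)\simeq*$, $P(\uli0)\ne\emptyset$ and $P$ has an operation of arity $\ge2$, then $P(\uli0)\simeq*$.} Inserting nullary operations produces a binary operation. The resulting map $P(\uli0)\times P(\uli0)\to P(\uli0)$ factors through $P(\uli1)\times P(\uli0)$ in two ways, and so it is homotopic to both projections. Hence the identity of $P(\uli0)$ is nullhomotopic.

These observations prove the last sentence of the theorem. If all truncations of $P$ are tight, the second observation applied to the $1$-truncation gives $P(\uli1)\simeq*$, and $(*)$ follows.
\end{proof}

\section{Disks without a unit}\label{sec-disks}

Now let $k=\infty$ and $P=E_m^{\nun}$ with $m\ge2$. We take $E_m(S)$ to be the space of $S$-indexed families of disjoint open round disks in the open unit disk $B\subset\mathbb R^m$. Let $\sC_P^{\ge2}$ be the full subcategory of $\sC_P$ on the operations of arity at least $2$. As $P(\uli0)$ is empty, we have $U=U_0\sqcup U^+$, where $U^+$ is the colimit over the nonempty sets. We use three known results.

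\begin{itemize}
\item[(A)] \cite[thms.~1.4 and 2.7]{HKK}. If $Q(\uli0)$ is nonempty and $Q(\uli1)$ is connected, then restriction $\rmap(E_m,Q)\to\rmap(E_m^{\nun},Q^{\nun})$ is an equivalence.
\item[(B)] \cite[A.3.1]{HA}. Let $V\mapsto Z(V)$ be an order-preserving map from a poset to the open subsets of a topological space $Z$. If $\{V\mid z\in Z(V)\}$ is contractible for each $z\in Z$, then $\colim_VZ(V)\simeq Z$.
\item[(C)] \cite[5.5.1.6]{HA}. For a connected manifold $O$, the space $\ran(O)$ of nonempty finite subsets, with the Hausdorff topology, is contractible.
\end{itemize}

The next proof follows the method of \cite[\S\S5.5.1--5.5.2]{HA}.

\begin{lem}\label{lem-ran}
The space $U^+$ is contractible, and the functor $\sC_P^{\ge2}\to\sC_{E_m}$ is cofinal.
\end{lem}

\begin{proof}
Let $O\subset B$ be open and $a\ge1$. Let $E_O(R)\subset E_m(R)$ be the space of families of disks contained in $O$. Taking centers is an equivalence from $E_O(R)$ to the configuration space $\conf_R(O)$. Let $\sD(O,a)$ be the $\infty$-category of elements of the presheaf $E_O$ on the full subcategory of $\sA_P$ where $|R|\ge a$. For a finite set $S$ we claim that
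\begin{equation}\label{eqn-ran}
\colim_{(R,z)\in\sD(O,a)}\sA_{E_m}(S,R)\;\simeq\;Z
\end{equation}
over $\conf_S(O)$, where
\[ Z=\{(x,y)\in\conf_S(O)\times\ran(O)\mid x\subset y,\ |y|\ge a\}. \]

Let $\sV$ be the poset of finite unions of at least $a$ disjoint open round disks in $O$, ordered by the inclusions which are surjective on $\pi_0$. Say that $V\in\sV$ \emph{fits} a finite set $y$ if $y\subset V$ and $y$ meets every component of $V$. For $|y|\ge a$, the $V$ which fit $y$ form a cofiltered poset, as one sees by taking small disks about the points of $y$. This poset is therefore contractible.

Numbering the components of each $V$ gives a functor $\sV\to\sD(O,a)$. The space $\sA_P(R,\pi_0V)$ is equivalent to the open set of configurations in $\conf_R(O)$ which $V$ fits. By (B), the map $\colim_V\sA_P(R,\pi_0V)\to E_O(R)$ is an equivalence for $|R|\ge a$. Its fibers are the classifying spaces of the comma categories of $\sV\to\sD(O,a)$ under the objects $(R,z)$. So this functor is cofinal \cite[4.1.3.1]{HTT}, and the left side of~\eqref{eqn-ran} is $\colim_V\conf_S(V)$.

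Let $Z(V)\subset Z$ be the open set where $V$ fits $y$. By (B) again, $\colim_VZ(V)\simeq Z$. Let $y_0$ be the set of centers of $V$, and let $h_t$ be the linear contraction of $V$ onto $y_0$, with $h_0$ the identity. The projection $Z(V)\to\conf_S(V)$ has the section $x\mapsto(x,x\cup y_0)$. The homotopy $(x,y\cup h_t(y))$, followed by $(x,x\cup y_0\cup h_t(y))$, deforms $Z(V)$ onto this section. This proves~\eqref{eqn-ran}.

First take $S=\emptyset$ and $a=1$, and let $O$ be the complement in $B$ of a smaller concentric closed disk. Adding the interior of that disk is a natural equivalence $E_O(R)\to P(R\sqcup\{*\})$. So $U^+$ is the classifying space of $\sD(O,1)$, which is $\ran(O)$ by~\eqref{eqn-ran}. Since $m\ge2$, the manifold $O$ is connected and (C) applies.

Next take $O=B$ and $a=2$, so that $\sD(B,2)=\sC_P^{\ge2}$. Let $h_t$ and $h_t'$ contract $B$ linearly to the two points of a set $y_0$ of cardinality $2$. The homotopy $(x,y\cup h_t(y)\cup h'_t(y))$, followed by $(x,x\cup y_0\cup h_t(y))$, shows that $Z\to\conf_S(B)$ is an equivalence. By~\eqref{eqn-ran}, its fibers are the classifying spaces of the comma categories of $\sC_P^{\ge2}\to\sC_{E_m}$ under the objects over $S$. This proves cofinality.
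\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-disks}]
Only trees without stumps map to $X$, and we consider no others. Neither side of the comparison map changes if we replace $Q^{\nun}$ by $Q$. So let $Y=N_dQ$. This is complete and all maps are admissible. By lemma~\ref{lem-rep} we must show that $\rmap(X,Y)\to\rmap(D_\infty X,Y)$ is an equivalence.

Let $T^+\subset T$ be the forest of edges of positive weight. We saw in section~\ref{sec-tight} that morphisms of trees without stumps preserve positivity of weights. So we can form
\[ D^+X=X\otimes\Big(T\mapsto\coprod_e(T_{\ge e})^+\Big). \]
Under~\eqref{eqn-cover}, the space $(D^+X)(S)$ is $U^+\times X(S)$. By lemma~\ref{lem-ran} the composite $D^+X\to D_\infty X\to X$ is an equivalence. It therefore suffices to show that the restriction
\[ \rho\colon\rmap(D_\infty X,Y)\lra\rmap(D^+X,Y) \]
has contractible fiber over the image of each $f\colon X\to Y$.

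The functor $\sC_Q\to\sA_Q$ is the right fibration associated with the presheaf $S\mapsto Q(S)$. Thus the space of lifts to $\sC_Q$ of a functor $g\colon K\to\sA_Q$ is the limit of the presheaf $g^*Q$ on $K$. Let $K(T)$ be the category of numbered cuts above the root of $T$ with at least two elements. These cuts lie in $T^+$, and we get a square
\[
\xymatrix@R=16pt{
Y(T)\ar[r]\ar[d]&\rmap_{N\fin}(NK(T),N\sC_Q)\ar[d]\\
\rmap(T^+,Y)\ar[r]&\rmap_{N\fin}(NK(T),N\sA_Q),
}
\]
natural for root-preserving morphisms. We check that it is a pullback. If $T$ is linear, all four spaces are contractible. Otherwise the inputs of the lowest non-unary vertex form a terminal object $t$ of $K(T)$. The map between the vertical fibers is then the composition map $Q(\uli1)^l\times Q(t)\to Q(t)$, where $l$ is the number of vertices below that vertex. This is an equivalence.

Take the product of these squares for the trees $T_{\ge e}$, and then the limit over $T\to X$. We find that $\rho$ is a base change of
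\[ \rmap_{N\fin}(N\sC_P^{\ge2},N\sC_Q)\lra\rmap_{N\fin}(N\sC_P^{\ge2},N\sA_Q). \]
Its fiber over the image of $f$ is therefore the limit of the presheaf $f^*Q$ on $\sC_P^{\ge2}$. By (A) and the equivalence between simplicial and dendroidal operads \cite{CM1,CM2}, the map $f$ extends to $N_dE_m$. Hence $f^*Q$ extends to $\sC_{E_m}$, and by lemma~\ref{lem-ran} its limit can be computed there. The identity operation is a terminal object of $\sC_{E_m}$. So the limit is $Q(\uli1)$, which is contractible.
\end{proof}

\end{document}
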